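\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\def\B{\({\cal B}\)}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}_{\rm m}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}
\title{On the Exceptions to Fokas' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a system \(u_t=a_1u_n+K(v)\), \(v_t=a_2v_n\) with quadratic \(K\) that has two generalized symmetries has infinitely many, apart from finitely many exceptional types. The list of exceptions is finite for all orders taken together. Systems with exactly one symmetry, on the other hand, occur at every order \(n\geq4\). The proof combines the symbolic method with Vojta's inequality, linear forms in logarithms and the counting of rational points.
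\end{abstract}

\section{Introduction}
In 1987 Fokas \cite{Fok} proposed that a few symmetries should be enough to recognize an integrable equation. For two components his proposal is the following.
\begin{conjecture}[Fokas]
A two-component evolution system with two time-independent generalized symmetries has infinitely many.
\end{conjecture}
For homogeneous scalar equations of positive weight a single symmetry suffices \cite{SW}. For systems it does not. Bakirov \cite{Ba} found a symmetry of order six of
\[
u_t=5u_4+v^2,\qquad v_t=v_4,
\]
where \(v_k=\partial^kv/\partial x^k\), and Beukers, Sanders and Wang \cite{BSW98} showed that there is no other. Within the same triangular class, the \B--systems, van der Kamp and Sanders \cite{KS02,KS01} disproved the conjecture with systems of order \(7\) whose only symmetries have orders \(11\) and \(29\). In \cite{KS01} they examined \(46300\) systems of order \(4\leq n\leq10\) with a symmetry of order at most \(n+150\), and met no other counterexample. This suggests that there is none, cf.\ \cite{Kth}.

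The integrable \B--systems have since been classified \cite{BSW01,K04}. Other equations with exactly one symmetry are given in \cite{MNW}, and a recent one-symmetry theorem for a class of fourth order systems is in \cite{Shi}. These results do not limit the number of counterexamples among the \B--systems. The \(p\)-adic method of \cite{BSW98,KS01} treats one system at a time. The general estimates for zeros of recurrences \cite{ESS} give a very large bound for the number of symmetries of each system, and do not show that two symmetries are rare.

We show here that the \B--systems contain only finitely many types of counterexample (Theorem~\ref{main}). In particular there is an absolute constant \(N\) such that a \B--system with two symmetries is integrable as soon as one of the three orders exceeds \(N\). Two symmetries cannot be replaced by one at any order \(n\geq4\) (Theorem~\ref{one}).

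The problem is one of unlikely intersections in a torus, and we take several ideas from that subject. Heights on a fixed curve were bounded by Amoroso, Masser and Zannier \cite{AMZ}, but our curve moves with the order. We use R\'emond's generalized Vojta inequality \cite{Rem}, in the form given by Dill \cite{Dill}. Making estimates uniform by passing to a compact set of real exponents is an idea found in the work of Maurin \cite{Mau} and Habegger \cite{Hab09}. Baker's inequality is combined with point counting as in Bays and Habegger \cite{BH}.

\section{The divisibility condition}
A {\bf \B--system} of order \(n\geq2\) is a system
\[
u_t=a_1u_n+K,\qquad v_t=a_2v_n,
\]
where \((a_1,a_2)\in\C^2\setminus\{0\}\) and \(K\neq0\) is a quadratic form in \(v,v_1,v_2,\dots\). As in \cite{KS01}, a {\bf symmetry} of order \(m\geq2\) is a commuting system of the same shape, with data \((b_1,b_2)\neq0\) and \(S\). Replace \(v_iv_j\) by its symbol \((\xi_1^i\xi_2^j+\xi_1^j\xi_2^i)/2\). Then the two systems commute if and only if \cite[Section 2]{KS01}
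\[
G_n[a_1,a_2]\,S=G_m[b_1,b_2]\,K,\qquad
G_m[b_1,b_2]=b_1(\xi_1+\xi_2)^m-b_2(\xi_1^m+\xi_2^m).
\]
All these are polynomials in \(\sigma=\xi_1+\xi_2\) and \(\pi=\xi_1\xi_2\). In \(\C[\sigma,\pi]\) put
\[
F=G_n[a_1,a_2]/\gcd(G_n[a_1,a_2],K),
\]
which is defined up to a constant factor. The set of orders of the symmetries is
\[
\Sigma=\{m\geq2:\ F\text{ divides }G_m[b_1,b_2]\text{ for some }(b_1,b_2)\neq0\}.
\]
It contains \(n\). The system is {\bf integrable} if \(\Sigma\) is infinite. Otherwise, as we shall see, each order in \(\Sigma\) carries one symmetry up to a factor, and the system has \(\#\Sigma-1\) symmetries besides itself. We call \((n,a_1:a_2,F)\) the {\bf type} of the system. The systems of a given type have \(K=M\,G_n[a_1,a_2]/F\), with \(M\) an arbitrary polynomial prime to \(F\), and they all have the same \(\Sigma\).

Define the polynomial \(D_m\), of degree \(\lfloor m/2\rfloor\), by
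\[
D_m(p)=x^m+y^m,\qquad x+y=1,\quad xy=p.
\]
Then \(G_m[b_1,b_2]=\sigma^m(b_1-b_2D_m(\pi/\sigma^2))\).

\begin{lemma}\label{morse}
The roots of \(D_m'\) are simple. They are the numbers \(\rho/(1+\rho)^2\) with \(\rho^{m-1}=1\), \(\rho\neq\pm1\), and \(D_m\) takes different values at different roots.
\end{lemma}
\begin{proof}
We have \(D_m'(p)=-m(x^{m-1}-y^{m-1})/(x-y)\). Putting \(x=\rho y\) gives one root for each pair \(\{\rho,1/\rho\}\), and the number of pairs is the degree of \(D_m'\). The value of \(D_m\) at this root is \((1+\rho)^{1-m}\), whose modulus determines the pair.
\end{proof}

Let \(T\cong\G^3\) be the group of points \(P=(x_1:x_2:x_3:x_4)\in\P^3\) with nonzero coordinates. Put
\[
W_j(P)=\sum_{i=1}^4\eps_ix_i^j,\qquad (\eps_1,\dots,\eps_4)=(1,1,-1,-1).
\]
Let \(X\subset T\) be the plane \(W_1=0\). Let \(X^\circ\) be the part of \(X\) where no two terms of \(W_1\) cancel; it is the complement of three lines. An integer \(j\) is a {\bf zero} of \(P\) if \(W_j(P)=0\), that is, if \(P^j\in X\). For \(P\in X^\circ\), scaled so that \(x_1+x_2=1\), we have
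\begin{equation}\label{pq}
W_j(P)=D_j(p)-D_j(q),\qquad p=x_1x_2,\quad q=x_3x_4,\quad p\neq q .
\end{equation}
We call \(P\in X\) {\bf special} if its coordinates can be split into two pairs, each with a root of unity as quotient, and {\bf ordinary} otherwise. An ordinary point has infinite order in \(T\), and \(P^j\in X^\circ\) for each of its zeros \(j\neq0\).

\begin{lemma}\label{reduce}
Suppose that \(\Sigma\) is finite and has at least two elements. Then there is a point \(P\in X^\circ\) such that \(P^n\in X^\circ\), every element of \(\Sigma\) is a zero of \(P\), and \(a_1/a_2=D_n(p)\).
\end{lemma}
\begin{proof}
Write \(F=\sigma^e\prod_i(\pi-p_i\sigma^2)\) and \(f(p)=\prod_i(p-p_i)\). If \(f=1\), then \(F\) divides \(G_m[1,0]\) for all large \(m\). So \(f\) has a root, every symmetry has \(b_2\neq0\), and \(b_1/b_2=D_m(p_1)\). For \(b_2\neq0\), the polynomial \(G_m[b_1,b_2]\) is divisible by \(\sigma\) exactly when \(m\) is odd, and never by \(\sigma^2\). Hence \(e\leq1\), and by Lemma~\ref{morse} the roots of \(f\) are at most double. So \(m\in\Sigma\) if and only if
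\begin{itemize}
\item[(a)] \(m\) is odd, in case \(e=1\);
\item[(b)] \(\rho^{m-1}=1\) for every double root \(\rho/(1+\rho)^2\) of \(f\);
\item[(c)] \(D_m(p)=D_m(q)\) for all roots \(p\neq q\) of \(f\).
\end{itemize}
Let \(L\) be a common multiple of \(6\) and the orders of the roots of unity in (b). Conditions (a) and (b) hold for all \(m=n(1+Lt)\), \(t\geq0\). Since \(\Sigma\) is finite, (c) fails for one of these \(m\) and some pair \(p,q\).

Suppose that \(p=0\), and write \(q=r/(1+r)^2\). Then \((1+r)^j=1+r^j\) for two exponents \(j\geq2\), and \(r\neq0,-1\). By a theorem of Beukers \cite{Beu} this forces \(r^2+r+1=0\), that is, \(q=1\). But \(D_j(0)-D_j(1)\) has period \(6\) in \(j\), so (c) does not fail. Thus \(pq\neq0\), and (\ref{pq}) defines a point \(P\in X^\circ\). If \(P^n\) were not in \(X^\circ\), the terms of \(W_j(P)\) would cancel in pairs for every odd multiple \(j\) of \(n\), and again (c) would not fail.
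\end{proof}

\section{The use of plane curves}
Let \(C_n\) be the closure in \(\P^3\) of \(\{P\in X^\circ:W_n(P)=0\}\). It is empty for \(n=2,3\). For \(n\geq4\) it is a plane curve over \(\Q\), of degree at most \(n\), given by
\[
H_n(p,q)=\frac{D_n(p)-D_n(q)}{p-q}=0 .
\]
\begin{lemma}\label{curves}
Let \(n\geq4\), and let \(\Gamma\) be a component of \(C_n\).
\begin{itemize}
\item[\rm(i)] \(C_n\cap C_m\) is finite for \(m>n\).
\item[\rm(ii)] Each coordinate vanishes somewhere on \(\Gamma\), and no two vanish at the same point.
\item[\rm(iii)] The points of \(\Gamma\) with three coordinates of equal modulus are algebraic and finite in number.
\item[\rm(iv)] For any numbering of the coordinates, the image of \(\Gamma\) under \((x_2/x_1,x_4/x_3)\) is a curve, and it is not a coset of a subtorus of \(\G^2\).
\item[\rm(v)] \(\Gamma\) contains only finitely many special points.
\end{itemize}
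\end{lemma}
\begin{proof}
(i) By Lemma~\ref{morse} the monodromy group of \(D_n\) is generated by transpositions. Being transitive, it is the full symmetric group, so \(H_n\) is irreducible. If \(H_n\) and \(H_m\) were proportional, then so would be \(D_n'\) and \(D_m'\), as one sees by putting \(p=q\). Lemma~\ref{morse} excludes this.

(ii) The curve meets every line in its plane. Up to symmetry, the points of the plane with two vanishing coordinates are \((0:1:0:1)\) and \((0:0:1:-1)\). At the first \(p=q=0\), and \(H_n(0,0)=-n\neq0\). Near the second \(q\to\infty\) and \(p/q\to0\), which is incompatible with \(D_n(p)=D_n(q)\).

(iii) Number the three coordinates \(1,2,3\), and let \(g(s,t)=0\) be the equation of \(\Gamma\) in \(s=x_1/x_3\), \(t=x_2/x_3\). The points with \(|s|=|t|=1\) also lie on the curve \(\bar g(1/s,1/t)=0\), so it suffices to show that this is a different curve. By (ii), \(\Gamma\) has a point with \(s=0\) and \(t\neq0,\infty\). If the curves coincided, \(\Gamma\) would have a branch on which \(s\to\infty\) while \(t\) stays bounded. This gives a point with \(x_2=x_3=0\), contrary to (ii).

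(iv) If \((x_2/x_1)^i(x_4/x_3)^j\) is constant on \(\Gamma\), the points with \(x_2=0\) and with \(x_4=0\) show that \(i=j=0\).

(v) A curve in \(\G^2\) that is not a coset has finitely many torsion points \cite[Theorem 4.2.2]{BG}. Now use (iv).
\end{proof}

\section{The use of heights}
We write \(h\) for the absolute logarithmic Weil height. Four nonzero complex numbers of equal modulus with sum zero cancel in pairs. Hence \(X^\circ\) has no torsion points, and Zhang's theorem \cite[Theorem 4.2.2]{BG} gives
\begin{equation}\label{zhang}
\inf\{h(P):P\in X^\circ(\bar\Q)\}>0 .
\end{equation}
From now on \(P\) runs through a sequence of algebraic points. We freely omit finitely many terms and pass to subsequences. The symbols \(O\), \(o\) and \(\asymp\) refer to this sequence. The letters \(\delta\) and \(C\) denote positive constants, independent of \(P\), which may change from line to line.

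\subsection{The choice of a conjugate}
Let \(d=[\Q(P):\Q]\). For nonzero \(g\in\Q(P)\) the product formula gives
\begin{equation}\label{prod}
\sum_{\tau:\,\Q(P)\to\C}\bigl|\log|\tau g|\bigr|\leq2d\,h(g).
\end{equation}
So, given nonzero \(g_1,\dots,g_r\in\Q(P)\), at least half of the embeddings satisfy
\begin{equation}\label{half}
\bigl|\log|\tau g_i|\bigr|\leq4r\,h(g_i),\qquad i=1,\dots,r.
\end{equation}
Suppose that \(P\in X^\circ\) has bounded height. We always include the numbers \(x_i/x_j\) and \(1+\eps_i\eps_jx_i/x_j\), \(i\neq j\), among the \(g_i\). The conjugates satisfying (\ref{half}) then lie in a fixed compact subset of \(X^\circ(\C)\), where the four moduli are never all equal. Replace \(P\) by such a conjugate; this does not change its zeros. After scaling, and renumbering the coordinates together with their signs, we have
\begin{equation}\label{gap}
1=x_1\geq|x_2|\geq|x_3|\geq|x_4|,\qquad\delta\leq|x_4|\leq\theta,
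\end{equation}
for a constant \(\theta<1\).

\subsection{Vojta's inequality}
Degrees and heights of subvarieties of \(\G^N\) are those of their closures in \(\P^N\). For a linear variety the height is that of its Pl\"ucker coordinates, up to a bounded amount. For a monomial map \(\varphi\) with values in \(\G^E\subset\P^E\), let \(\deg_\varphi Y\) be the degree of the cycle \(\varphi_*Y\). It is zero if the dimension drops.

\begin{lemma}[R\'emond, Dill]\label{vojta}
For every integer \(C_0\) there is a \(C_1\) with the following property. For \(t=1,\dots,s\), where \(s\geq2\), let \(V_t\subset\G^{N_t}\) be an irreducible variety over \(\bar\Q\) of positive dimension, let \(z_t\in V_t(\bar\Q)\), and let \(A_t\) be a positive integer. Assume that \(s\), \(N_t\) and \(\deg V_t\) are at most \(C_0\). Let \(\varphi\) be a monomial map on \(\prod\G^{N_t}\) in which the variables of the \(t\)-th factor have exponents of modulus at most \(A_t\). Suppose that every product \(Y=\prod Y_t\) of irreducible varieties with \(z_t\in Y_t\subset V_t\) satisfies
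\begin{equation}\label{pos}
\deg_\varphi Y\geq(2\Delta)^{-C_0}\prod_tA_t^{\dim Y_t},\qquad\Delta=\prod_t\deg Y_t .
\end{equation}
If \(A_t\geq C_1A_{t+1}\) for \(t<s\), and \(h(z_t)\geq C_1(1+\max_ih(V_i))\) for all \(t\), then
\[
\sum_tA_th(z_t)\leq C_1\,h(\varphi(z_1,\dots,z_s)).
\]
\end{lemma}
This is a special case of \cite[Theorem 1.1]{Dill}, which extends \cite{Rem}. In the notation used there, \(\cal X\) is the closure of the graph of \(\varphi\), the bundle \(\cal M\) is the pull-back of \({\cal O}(1)\) from \(\P^E\), and \({\cal P}={\cal N}_A\otimes{\cal M}\), where \({\cal N}_A={\cal O}(A_1,\dots,A_s)\). After clearing denominators, the coordinates of \(\cal P\) are monomials of multidegree \(t_1A\), with \(t_1\) depending only on the \(N_t\). The bundle \({\cal P}\otimes{\cal M}^{-1}={\cal N}_A\) is generated by the products of \(A_t\)-th powers of coordinates. Thus \(t_2=\delta_t=1\) and \(h_{\cal M}=h\circ\varphi\).

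To check (\ref{pos}) we use tropical varieties. Let \(Y\subset\G^N\) be irreducible of dimension \(u\). The maximal cones of its tropical variety span finitely many saturated lattices \(\Lambda\subset\Z^N\) of rank \(u\), which we call the lattices of \(Y\). The lattices of a product are the direct sums of those of the factors. An integer \(u\times N\) matrix \(\Phi\) defines a monomial map \(Y\to\G^u\). By the multiplicity formula of Sturmfels and Tevelev \cite[Theorem 1.1]{ST}, its degree satisfies
\begin{equation}\label{st}
\max_\Lambda\bigl|\det\Phi|_\Lambda\bigr|\leq\deg_\Phi Y\leq C_Y\max_\Lambda\bigl|\det\Phi|_\Lambda\bigr|,
\end{equation}
where \(C_Y\) depends only on \(Y\). Tangent spaces \(T_yY\) are always taken in logarithmic coordinates.

\begin{lemma}\label{trop}
If a real \(u\times N\) matrix \(\Phi\) is invertible on \(T_yY\) for some smooth point \(y\), then \(\det\Phi|_\Lambda\neq0\) for some lattice \(\Lambda\) of \(Y\).
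\end{lemma}
\begin{proof}
Take integer matrices \(\Phi_Q=Q\Phi+O(1)\), with \(Q\to\infty\). By the inverse function theorem, \(\Phi_Q\circ\log\) maps a fixed neighbourhood of \(y\) onto a set containing a ball of radius \(\delta Q\) in \(\C^u\). Counting translates under \((2\pi i\Z)^u\), we see that all points of an open subset of \(\G^u\) have at least \(\delta Q^u\) preimages in \(Y\). If all the determinants vanished, (\ref{st}) would bound the degree by \(O(Q^{u-1})\).
\end{proof}

A tangent vector to \(T\) is a vector \(w\in\C^4\) modulo \((1,1,1,1)\), and
\[
T_yX=\Bigl\{w:\sum\eps_iy_iw_i=0\Bigr\}.
\]
The next lemma turns a relation between large powers of \(P\) into a relation between tangent spaces.

\begin{lemma}\label{tool}
Let \(j_1,\dots,j_r\) be nonzero integers depending on \(P\), with \(r\) fixed and \(J=h(P)\min|j_e|\to\infty\). Suppose the indices are divided into groups \(t=1,\dots,s\), such that \(j_e/j_{e'}\) has a finite nonzero limit within a group, and tends to \(0\) if \(e\) is in an earlier group than \(e'\). Suppose that \(z_t=(P^{j_e})_{e\in t}\) lies on an irreducible variety \(V_t\) of positive dimension, bounded degree and height \(o(J)\).

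Then for all but finitely many \(P\) there are irreducible varieties \(Y_t\), with \(z_t\in Y_t\subset V_t\), and nonzero real numbers \(\lambda_e\), with the following property. For every choice of smooth points \(y_t\in Y_t\) there is a tangent vector \(w\neq0\) such that
\begin{equation}\label{tan}
(\lambda_ew)_{e\in t}\in T_{y_t}Y_t\qquad\text{for all }t.
\end{equation}
Within a group, \(\lambda_e/\lambda_{e'}\) can be taken arbitrarily close to \(\lim j_e/j_{e'}\).
\end{lemma}
\begin{proof}
Let \(L\) be a positive common multiple of the \(j_e\). Put \(d_e=L/j_e\) and \(A_t=\max_{e\in t}|d_e|\). The numbers \(d_e/A_t\), \(e\in t\), do not depend on \(L\), and we may assume that they converge to nonzero limits. Choose a small closed box \(B\) with rational vertices around the limit point, disjoint from the coordinate hyperplanes.

Add a last factor \(V_{s+1}=\G\), with coordinate \(y_0\) and weight \(A_{s+1}=1\). For \(\mu\in B\) define a monomial map and a linear map by
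\[
\varphi=\bigl((y_e^{d_e}y_1^{-d_1})_{e\geq2},\,y_0\bigr),\qquad
\varphi^\mu=\bigl((\mu_ew_e-\mu_1w_1)_{e\geq2},\,w_0\bigr).
\]
Here \(y_e\in T\), and \(w_e\) is a tangent vector to \(T\). The kernel of \(\varphi^\mu\) is given by \(w_0=0\), \(w_e=w/\mu_e\).

Suppose that for infinitely many \(P\) the conclusion fails for all \(\lambda_e=1/\mu_e\), \(\mu\in B\). Let \(Y\) be a product as in Lemma~\ref{vojta}. For each \(\mu\in B\) the map \(\varphi^\mu\) is then injective on some tangent space of \(Y\). By Lemma~\ref{trop} the polynomial
\[
R(\mu)=\sum_{I,\Lambda}\bigl(\det\varphi^\mu_I|_\Lambda\bigr)^2
\]
is positive on \(B\), where \(I\) runs over the sets of \(\dim Y\) rows. Applying (\ref{st}) to coordinate projections shows that the Pl\"ucker coordinates of each \(\Lambda\) have modulus at most \(\Delta\). So the sum has at most \((2\Delta)^C\) terms, and \(R\) has bounded degree and integer coefficients of modulus at most \((2\Delta)^C\).

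The minimum over \(B\) of a polynomial of bounded degree is a semi-algebraic function of its coefficients, defined over \(\Q\). Therefore \(\min_BR\) is a root of a nonzero polynomial whose coefficients are the values, at the coefficients of \(R\), of integer polynomials from a fixed finite list. A nonzero root of such a polynomial has modulus at least \((2\Delta)^{-C}\).

Now take \(\mu_e=d_e/A_t\). Some \(I\) and \(\Lambda\) satisfy \(|\det\varphi_I^\mu|_\Lambda|\geq(2\Delta)^{-C}\). Since \(\Lambda\) is a direct sum of lattices of ranks \(\dim Y_t\), (\ref{st}) gives
\[
\deg_\varphi Y\geq\deg_{\varphi_I}Y\geq\bigl|\det\varphi_I|_\Lambda\bigr|
=\bigl|\det\varphi_I^\mu|_\Lambda\bigr|\prod_tA_t^{\dim Y_t}.
\]
Thus (\ref{pos}) holds, with \(C_0\) independent of \(P\), \(L\) and \(z_{s+1}\). Take \(L\) so large that \(A_s\geq C_1\). Take \(z_{s+1}\) of height at least \(C_1(1+\max h(V_i))\), but \(o(J)\). For \(t\leq s\) we have \(h(z_t)\geq J/3\), because \(h(P^{-1})\geq h(P)/3\). So Lemma~\ref{vojta} applies. Since \(\varphi(z)=(1,\dots,1,z_{s+1})\), it gives \(J/3\leq C_1h(z_{s+1})=o(J)\), a contradiction.
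\end{proof}

\subsection{Three consequences}
In this subsection \(P\) is ordinary.

\begin{lemma}\label{single}
In Lemma~\ref{tool}, suppose that one group consists of a single zero \(j\) of \(P\), with \(V_t=X\). Then, for any smooth points in the other groups, the vectors \(w\) satisfying (\ref{tan}) for those groups form a space of dimension at least two.
\end{lemma}
\begin{proof}
Otherwise one fixed \(w\neq0\) is tangent to \(Y_t\) at all its smooth points. Then \(Y_t\) is invariant under the flow of \(w\), so \(\sum\eps_ix_i^je^{\tau w_i}=0\) for all \(\tau\in\C\). The \(w_i\) are not all equal, so a proper subsum of \(W_j(P)\) vanishes. But \(P^j\in X^\circ\).
\end{proof}

\begin{lemma}\label{three}
Let \(j_1,j_2,j_3\) be distinct zeros of \(P\), with \(|j_e|h(P)\to\infty\). Then \(|j_1|\asymp|j_2|\asymp|j_3|\), and for all but finitely many \(P\) the vectors \(P^{j_1},P^{j_2},P^{j_3}\) are linearly dependent.
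\end{lemma}
\begin{proof}
Apply Lemma~\ref{tool}, taking powers of \(X\) for the \(V_t\). If there are several groups, one of them has a single element. The other two powers of \(P\) are distinct, so we can choose smooth points in the other groups whose two components \(y,y'\in X\) are distinct. Then \(T_yX\cap T_{y'}X\) has dimension one, contrary to Lemma~\ref{single}.

So there is one group. If the three vectors were independent, the same would hold at a general point of \(Y_1\). The three tangent planes of \(X\) would then meet only in \(0\), contrary to (\ref{tan}).
\end{proof}

\begin{lemma}\label{lines}
Let \(j\asymp j'\) be positive, with \(jh(P)\to\infty\). Let \(\ell\subset X\) and \(\ell'\subset T\) be lines of height \(o(jh(P))\), with \(P^j\in\ell\) and \(P^{j'}\in\ell'\). Then \(j'/j\to1\) and \(\ell'=P^{j'-j}\ell\). Moreover \(g\ell=\ell\), \(g\in T\), holds only for \(g=1\).
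\end{lemma}
\begin{proof}
If the coordinates on \(\ell\) fell into only two classes of proportional forms, a proper subsum of \(W_j(P)\) would vanish. So three of them, say \(y_1,y_2,y_3\), are pairwise non-proportional. They satisfy a unique linear relation, with nonzero coefficients. If \(g\ell=\ell\), then \(g_1=g_2=g_3\). Thus \(g\) fixes the coordinate \(y_1:y_2\) on \(\ell\), and \(g=1\).

Apply Lemma~\ref{tool} with one group and \(V_1=\ell\times\ell'\). The vectors (\ref{tan}) form a line field on the smooth part of \(Y_1\). Along an integral curve, \(y_i'=g_iy_i^\lambda\) with constants \(g_i\) and \(\lambda=\lambda_2/\lambda_1\). Put \(s=y_1/y_3\), so that \(y_2/y_3=\alpha s+\beta\) with \(\alpha\beta\neq0\). The linear relation between \(y_1',y_2',y_3'\) on \(\ell'\) makes \(1\), \(s^\lambda\), \((\alpha s+\beta)^\lambda\) linearly dependent. Differentiating, we find that \((s/(\alpha s+\beta))^{\lambda-1}\) is constant. Hence \(\lambda=1\), which gives \(j'/j\to1\).

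Now \(y'=gy\) along each integral curve, and \(g\ell=\ell'\). By the first paragraph \(g\) is the same for all these curves. So \(y'=gy\) on \(Y_1\), and the point \(z_1\) shows that \(g=P^{j'-j}\).
\end{proof}

\section{Systems of high order}
In this section and the next we suppose that there is an infinite sequence of distinct ordinary points \(P\in X(\C)\), each with three zeros
\[
2\leq n<m<k .
\]
By Lemma~\ref{curves}(i) these points are algebraic and \(m\to\infty\). If \(h(P)\) tended to infinity, Lemma~\ref{three} for the zeros \(1,n,k\) would show that \(k\) is bounded. Together with (\ref{zhang}) this gives
\[
h(P)\asymp1 .
\]

\begin{lemma}\label{high}
The smallest zero \(n\) does not tend to infinity.
\end{lemma}
\begin{proof}
Suppose that it does. Put \(a=m-n\), \(b=k-n\), \(c=k-m\) and \(X_i=x_i^a\). By Lemma~\ref{three} we have \(k=O(n)\), and \(P^k\) lies in the span of \(P^n\) and \(P^m\). So the coordinates are roots of a trinomial:
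\begin{equation}\label{tri}
x_i^b=\kappa x_i^a+\nu,\qquad i=1,\dots,4.
\end{equation}
Here \(\kappa\nu\neq0\), since \(P\) has infinite order.

The \(X_i\) are distinct. Indeed, suppose that \(X_1=X_2\), say. Then \(\zeta=x_1/x_2\) is a root of unity, and \(P^n\) and \(P^m\) both lie on the line \(\ell=\{y\in X:y_1=\zeta^ny_2\}\), which has bounded height. Lemma~\ref{lines} gives \(P^a\ell=\ell\), and so \(P^a=1\), which is false.

We distinguish four cases. In the first three \(a=o(n)\). Let \(\ell'\) be the line through \(1\) and \(P^a\). It has height \(O(a)\), and by (\ref{tri}) it contains \(P^b\).

\medskip\noindent{\it Case 1: \(b\) is constant.}
Then \(a\) is constant too. Choose a conjugate satisfying (\ref{gap}) for which the differences \(X_i-X_j\) are bounded away from zero. From \(W_n=0\) we get \(|x_2|^n\geq1/3\). From
\[
W_m-X_1W_n=\sum_{i=2}^4\eps_i(X_i-X_1)x_i^n=0
\]
we get \(|x_3|^n\geq\delta|x_2|^n\). Pass to the limit in (\ref{tri}). We obtain three distinct points \(X_1,X_2,X_3\) on the unit circle with \(|\kappa X_i+\nu|=1\). This forces \(\kappa\nu=0\) in the limit. Then (\ref{tri}) gives \(|x_4|=1\), contrary to (\ref{gap}).

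\medskip\noindent{\it Case 2: \(b\to\infty\) and \(b=o(n)\).}
We apply Lemma~\ref{single}, with the zero \(n\) as the second group. If \(a=o(b)\), the first group is \(b\) alone, with \(V_1=\ell'\). A line allows only one direction \(w\), and we have a contradiction.

If \(a\asymp b\), the first group is \(\{a,b\}\), and \(V_1\) is the closure of the set of pairs \((y,y')\) with \(y\neq1\) and \(y'\) in the span of \(1\) and \(y\). At a general point of \(Y_1\) the \(y_i\) are distinct and \(y'=\kappa y+\nu\) with \(\kappa\nu\neq0\), because this is so at \((P^a,P^b)\). Differentiate this relation along a tangent vector \((w,\lambda w)\), \(\lambda\neq0\). The result is
\[
w_i\bigl((\lambda-1)\kappa y_i+\lambda\nu\bigr)=\alpha y_i+\beta,\qquad i=1,\dots,4,
\]
for some \(\alpha,\beta\). The bracket vanishes for at most one \(i\). If it never vanishes, \(w\) lies in a two-dimensional subspace of \(\C^4\) containing \((1,1,1,1)\). If it vanishes for one \(i\), the other three \(w_i\) are equal. Either way there is at most one direction, contrary to Lemma~\ref{single}.

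\medskip\noindent{\it Case 3: \(a=o(n)\) and \(b\asymp n\).}
The point \(P^n\) lies on the line
\[
\ell=\Bigl\{y:\sum\eps_iy_i=\sum\eps_iX_iy_i=0\Bigr\},
\]
which has height \(O(a)\). Put \(j=n-b\). Lemma~\ref{lines} gives \(j=o(n)\) and \(\ell=P^j\ell'\). So \(P^j\) and \(P^{j+a}\) lie on \(\ell\), which means that \(j\), \(j+a\) and \(j+2a\) are zeros of \(P\).

None of them is \(0\). Otherwise \(y=P^a\) or \(y=P^{-a}\) would be a point of \(X^\circ\) with \(W_2(y)=0\) or \(W_{-1}(y)=0\), and either equation gives \(\{y_1,y_2\}=\{y_3,y_4\}\).

Each of the three zeros is \(o(n)\). Applying Lemma~\ref{three} to it together with \(n\) and \(m\), we see that it is bounded. So we may take \(j\) and \(a\) constant. The vectors \(P^j,P^{j+a},P^{j+2a}\) are independent, since the \(X_i\) are distinct. Hence the fixed system \(W_j=W_{j+a}=W_{j+2a}=0\) has a Jacobian of rank three at \(P\). It has only finitely many such solutions in \(\P^3\), a contradiction.

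\medskip\noindent{\it Case 4: \(a\asymp n\).}
We call a quantity small if it is \(O(e^{-\delta n})\). By (\ref{half}) we can choose a conjugate satisfying (\ref{gap}) such that, for all \(i,j\),
\begin{equation}\label{liou}
(x_i/x_j)^{2(n-a)}=1\quad\text{or}\quad\bigl|(x_i/x_j)^{2(n-a)}-1\bigr|\geq e^{-C(|n-a|+1)} .
\end{equation}
We may assume that the moduli \(|x_i|\) converge. Let \(I\) be the set of \(i\) with \(|x_i|\to1\). Then \(4\notin I\), and \(2\in I\) because \(|x_2|^n\geq1/3\). Since \(x_1=1\), equation (\ref{tri}) becomes
\begin{equation}\label{tri2}
x_i^c-1=\nu(x_i^{-a}-1).
\end{equation}
For \(i=4\) this gives \(|\nu|\asymp|x_4|^a\), so \(\nu\) is small. For \(i\in I\) we have \(|x_i|^{-a}=e^{o(n)}\), so \(x_i^c-1\) is small. Thus \(x_i=\zeta_ie^{\eta_i}\), with \(\zeta_i^c=1\) and \(\eta_i\) small, and \(\zeta_1=1\). Substituting in (\ref{tri2}), we get \(\eta_i=O(\nu/c)\), and then
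\begin{equation}\label{eta}
c\eta_i=\nu(\zeta_i^{-a}-1)+O(n\nu^2).
\end{equation}
The numbers \(\zeta_i^a\), \(i\in I\), are distinct. For if \(\zeta_i^a=\zeta_j^a\), subtracting the two equations (\ref{tri2}) gives \(c|\eta_i-\eta_j|=O(a|\nu||\eta_i-\eta_j|)\). Then \(\eta_i=\eta_j\), and so \(X_i=X_j\).

The sums \(\sum_{i\in I}\eps_i\zeta_i^n\) and \(\sum_{i\in I}\eps_i\zeta_i^m\) are small, since \(W_n=W_m=0\). A nonzero sum of two or three \(2c\)-th roots of unity has modulus at least \(\delta/c\), because such a sum can be near zero only if its terms are near the vertices of a regular polygon. So both sums vanish. If \(I=\{1,2\}\), this gives \(\zeta_2^a=1=\zeta_1^a\), which is excluded. Hence \(I=\{1,2,3\}\), and
\[
\eps_i\zeta_i^n=\eps_1\omega_i,\qquad\eps_i\zeta_i^m=\eps_1\omega_i^{\pm1},
\]
where \((\omega_1,\omega_2,\omega_3)=(1,\omega,\omega^2)\) for a primitive cube root of unity \(\omega\). As the \(\zeta_i^a\) are distinct, the exponent is \(-1\). Therefore
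\[
\zeta_i^a=\omega_i,\qquad\zeta_i^{n-a}=\eps_1\eps_i .
\]
The signs \(\eps_1,\eps_2,\eps_3\) are not all equal, so \(n\neq a\).

Now expand \(W_n=0\), using (\ref{eta}):
\[
-\eps_4x_4^n=\eps_1\sum_{i=1}^3\omega_ie^{n\eta_i}=3\eps_1\frac nc\,\nu+O(n^2\nu^2).
\]
Thus \(|x_4|^{n-a}\asymp n/c\), and (\ref{gap}) gives \(n-a=O(\log n)\). By (\ref{eta}) we have \(\eta_2\neq0\). So \(x_2^{2(n-a)}-1=e^{2(n-a)\eta_2}-1\) is nonzero and small. This contradicts (\ref{liou}).
\end{proof}

The signs really matter in Case 4. For ordinary power sums in four variables, the vanishing of those of degrees \(n\) and \(2n\) implies the vanishing of that of degree \(5n\).

\section{Systems of bounded order}
Here we need two more results.

The first is Baker's inequality \cite{BW}. If \(\alpha\neq0\) has bounded height and degree at most \(d\), if \(e=\pm1\), and if \(\alpha^k\neq e\) with \(k\geq2\), then
\[
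\log|\alpha^k-e|\geq-Cd^C\log k .
\]

The second is due to Habegger \cite[Corollary 3]{Hab18}. Let \(S\subset\mathbb{R}^N\) be closed and definable in \(\mathbb{R}_{\rm an}\), and suppose that it contains no semi-algebraic curve. For every \(\epsilon>0\) there is a \(\lambda\) such that only \(O(H^\epsilon)\) rational points, with numerators and denominators at most \(H\), lie within \(H^{-\lambda}\) of \(S\).

\begin{lemma}\label{low}
The smallest zero \(n\) is not constant.
\end{lemma}
\begin{proof}
Suppose that it is, so that all the points \(P\) lie on the fixed curve \(C_n\). Choose a nonzero integer polynomial that vanishes at the values of \(x_2/x_1\) in the points of Lemma~\ref{curves}(iii). Its value at \(P\) is nonzero for all but finitely many \(P\), and we include this value in (\ref{half}). Then half of the \(d\) conjugates of \(P\) lie in a fixed compact subset of \(C_n\cap X^\circ\) on which no three moduli are equal. At least \(d/48\) of them have their moduli in the same order, and we call these good. After renumbering, they satisfy (\ref{gap}) and \(|x_3|\leq\theta<1\).

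Put \(\alpha=x_2/x_1\), \(\beta=x_3/x_1\), \(\gamma=x_4/x_3\) and \(e=-\eps_1\eps_2=-\eps_3\eps_4\). Then
\begin{equation}\label{ab}
0\neq\alpha^j-e=\pm\beta^j(\gamma^j-e),\qquad j=m,k.
\end{equation}
At a good conjugate \(|\alpha^k-e|\leq2\theta^k\), so Baker's inequality gives \(k=O(d^C)\). B\'ezout's theorem and Lemma~\ref{curves}(i) give \(d\leq nm\). Hence
\begin{equation}\label{size}
m^\delta\leq d\leq nm,\qquad k\leq m^C.
\end{equation}

By (\ref{ab}), at a good conjugate \(\alpha\) lies within \(O(\theta^m)\) of a solution of \(\zeta^m=e\), and within \(O(|\beta|^k)\) of a solution of \(\zeta^k=e\). If these two roots of unity were different, their distance would be at least \(1/(mk)\), which (\ref{size}) excludes. So they are one number \(\zeta\), and
\[
0<|\alpha-\zeta|=O(|\beta|^k).
\]
Consequently \(\alpha^{k-m}-1\) is nonzero, and is \(O(k\theta^k)\) at every good conjugate. Its height is \(O(k-m)\), so (\ref{prod}) gives \(k-m\geq\delta k\). Using (\ref{ab}) once more, we find
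\[
|\gamma^m-e|=|\beta|^{-m}|\alpha^m-e|=O(m\theta^{k-m}).
\]
So at each good conjugate \((\alpha,\gamma)\) lies within \(e^{-\delta m}\) of a pair of \(2m\)-th roots of unity. Let \(M\) be the number of pairs that occur.

We first bound \(M\) from below. The function \(\alpha\) takes each value at most \(n\) times on \(C_n\). So the good conjugates give \(s\geq d/(48n)\) distinct conjugates of the number \(\alpha\). At least \(s^2/M-s\) ordered pairs of distinct ones are within \(2e^{-\delta m}\) of each other. The discriminant of \(\alpha\) is a nonzero integer and \(h(\alpha)\) is bounded, so
\[
\sum_{\alpha'\neq\alpha''}\max\bigl(0,-\log|\alpha'-\alpha''|\bigr)=O(d^2),
\]
where the sum is over all pairs of conjugates. Hence \(s^2/M-s=O(d^2/m)=O(d)\). By (\ref{size}) it follows that \(M\geq\delta d\geq\delta m^\delta\).

For an upper bound, let \(Z\subset\G^2\) be the closure of the image of \(C_n\) under \((\alpha,\gamma)\), and put
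\[
S=\{(s_1,s_2)\in\C^2:\ |s_1|,|s_2|\leq2,\ (e^{2\pi is_1},e^{2\pi is_2})\in Z\}.
\]
This set is compact and definable in \(\mathbb{R}_{\rm an}\). Suppose it contained a semi-algebraic arc. On the arc, the functions \(s_1,s_2\) and their exponentials would have transcendence degree at most two. By Ax's theorem \cite{Ax}, \(s_1\) and \(s_2\) would be \(\Q\)-linearly dependent modulo constants. A component of \(Z\) would then be a coset, contrary to Lemma~\ref{curves}(iv).

Our \(M\) pairs give \(M\) rational points with denominator dividing \(2m\) that lie within \(O(e^{-\delta m})\) of \(S\). By Habegger's theorem \(M=O(m^\epsilon)\) for every \(\epsilon>0\). This contradicts the lower bound.
\end{proof}

\section{The exceptions to Fokas' conjecture}
\begin{theorem}\label{dio}
Only finitely many ordinary points \(P\in X(\C)\) have three or more zeros \(j\geq2\).
\end{theorem}
\begin{proof}
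An infinite sequence of such points has a subsequence on which \(n\) tends to infinity or is constant. Lemmas~\ref{high} and~\ref{low} exclude both.
\end{proof}

\begin{theorem}\label{main}
There are only finitely many types \((n,a_1:a_2,F)\) of non-integrable \B--systems with two or more symmetries. In particular, there is an absolute constant \(N\) such that a \B--system of order \(n\) with symmetries of orders \(m\) and \(k\), where \(n,m,k\) are distinct, is integrable if \(\max(n,m,k)>N\).
\end{theorem}
\begin{proof}
Let \(3\leq\#\Sigma<\infty\), and take \(P\) as in Lemma~\ref{reduce}. The pair \((P,n)\) determines \(a_1:a_2\), and \(F\) divides \(G_n[a_1,a_2]\). So it suffices to show that there are finitely many pairs \((P,n)\).

Let \(P\) be ordinary. By Theorem~\ref{dio} it belongs to a finite set. It also has finitely many zeros. For otherwise, by the Skolem--Mahler--Lech theorem \cite{Lech}, the zeros would contain an arithmetic progression, with difference \(L\) say. By Vandermonde's determinant each \(x_i^L\) would then equal another, and \(P\) would be special.

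Let \(P\) be special. After renumbering, \(P=(1:\zeta:\rho:\rho\zeta')\) with roots of unity \(\zeta,\zeta'\). Since \(P^n\in X^\circ\),
\[
\rho^n=-\frac{\eps_1+\eps_2\zeta^n}{\eps_3+\eps_4\zeta'^{\,n}} .
\]
Hence \(nh(P)=nh(\rho)\leq2\log2\), and (\ref{zhang}) bounds \(n\). For each \(n\), Lemma~\ref{curves}(v) leaves finitely many \(P\).

For \(N\) take the largest element of the finitely many finite sets \(\Sigma\) that occur.
\end{proof}
The list of exceptions is not empty: it contains the systems with \(\Sigma=\{7,11,29\}\) of \cite{KS01}.

\section{One symmetry}
In \cite{KS02} infinitely many fourth order systems were shown to have finitely many symmetries. Theorem~\ref{dio} gives the exact number, at every order.

\begin{theorem}\label{one}
For every \(n\geq4\) and all sufficiently large \(m\) there is a \B--system of order \(n\) with exactly one symmetry, which has order \(m\).
\end{theorem}
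\begin{proof}
Let \(\Gamma\) be the normalization of a component of \(C_n\). Let \(\Omega\subset\Gamma\) consist of the points that lie outside \(X^\circ\), or are special, or are among the exceptions of Theorem~\ref{dio}. By Lemma~\ref{curves}(v) this set is finite.

Suppose that \(m>n\) and that \(W_m\) has no zero on \(\Gamma\setminus\Omega\). After division by \(x_1^m\), the identity \(\sum\eps_ix_i^m-W_m=0\) is a vanishing sum of five \(\Omega\)-units. It splits into minimal vanishing subsums, and one of these contains two terms \(\eps_ix_i^m\), \(\eps_jx_j^m\). By the theorem of Brownawell and Masser \cite{BM}, the quotient of two terms of such a subsum has degree bounded in terms of \(\#\Omega\) and the genus of \(\Gamma\). But \(x_i/x_j\) is not constant, by Lemma~\ref{curves}(ii), so this degree is at least \(m\).

For large \(m\) there is therefore a point \(P\in X^\circ\) whose zeros \(j\geq2\) are exactly \(n\) and \(m\). With \(p,q\) as in (\ref{pq}), take
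\[
a_1=D_n(p),\qquad a_2=1,\qquad K=\frac{G_n[a_1,a_2]}{(\pi-p\sigma^2)(\pi-q\sigma^2)} .
\]
Then \(F\) is the denominator of this fraction, and \(\Sigma=\{n,m\}\).
\end{proof}

\section{Conclusions}
Among the \B--systems, one symmetry fails to imply integrability for infinitely many types at each order \(n\geq4\). Two symmetries fail for only finitely many types in all. This proves, for all orders at once, the contrast that the computations of \cite{KS01} displayed up to order ten.

The proof does not give a numerical value for \(N\), and it does not show that \(\{7,11,29\}\) is the only finite set of three or more orders. That remains open. Lemma~\ref{tool} makes no use of the equation of \(X\), so it is also available for the dispersion relations of other systems.

\end{document}
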